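\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A Short Proof that Voting-with-Evidence Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal must adopt or reject a policy whose value is the sum of
independent private types. She cannot pay the agents who know these types, but
she can verify any of them at a cost. Erlanson and Kleiner proved that a
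weighted vote in which decisive claims are verified is optimal. We give a short
direct proof. The weights are fixed at the outset so that each agent's weight
has the same mean as his type, both when he favors the policy and when he
opposes it. One identity then bounds the payoff of every incentive compatible
mechanism and shows that the vote attains the bound. The proof uses no
multipliers, majorization, discretization or auxiliary game, and it covers all
type distributions with finite mean.
\end{abstract}

\section{Introduction}

The facts that bear on a collective decision are often documented somewhere,
and a decision maker who is willing to pay can find them out. This lets her
discipline self-interested reports even where she cannot use money as an
incentive.

Think of a city council weighing a new transit line. Each district knows what
the line would be worth locally, and each has a stake in the outcome. The
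council can audit any district's figures. Because audits are expensive, it has
to decide which claims to check and how far to rely on the rest.

\citet[henceforth EK]{EK20} solve this problem. Their main theorem states that
a \emph{voting-with-evidence} mechanism is optimal. Every agent votes for or
against the policy, and his vote carries a baseline weight. He can obtain more
influence by claiming a specific type, which is then discounted by the cost of
verifying him. The policy passes if the weights sum to a positive number, and a
claim is verified when it changes the result.

EK prove the theorem by analyzing an unknown optimum. They relax the problem,
take Karush--Kuhn--Tucker multipliers for finite type spaces, average the
multipliers using Schur-convexity, and reach infinite type spaces as a limit of
discretizations. We start instead from the weights. We call them
\emph{balanced} if, on each side of the vote, an agent's expected weight equals
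his expected type. Balanced weights exist by the intermediate value theorem.
The rest of the proof is a computation with expectations.

To see why it works, consider an agent who always favors the policy. Split the
probability that the policy passes after his report into a floor, which all his
types enjoy, and an excess. The floor does not depend on his type, so by balance
it has the same expected value whether we evaluate it at his type or at his
weight. Incentive compatibility forces the principal to verify him with
probability at least equal to the excess. A unit of excess is therefore worth
at most his type minus the verification cost, and this is at most his weight.
It follows that the principal can do no better than if the weights were the true
values and she saw them for free. Voting-with-evidence earns exactly that much.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:opt} proves the
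theorem, and Section~\ref{sec:weights} records what the proof says about the
weights. The Appendix extends the bound to indirect mechanisms, so that we need
not invoke a revelation principle. No result of another paper is used. We do
not revisit EK's further results on the equivalence of Bayesian and ex-post
implementation or on imperfect verification.

\subsection*{Related Literature}

The study of costly verification goes back to \citet{Townsend79}.
\citet{BDL14} analyze the allocation of one object without transfers. The
incentive inequality in our Lemma~\ref{lem:ic} comes from their paper and from
EK, and the equation defining their critical values is our balance condition
for an agent who is always in favor. \citet{Lipman15} and \citet{EK19} give
simpler proofs that threshold mechanisms are optimal in that allocation problem.

\citet{BDL19} provide a second route to EK's theorem. For finite type spaces,
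they rewrite the verification problem as a problem with evidence in the sense
of \citet{Dye85}. They then apply their general theorem that optimal mechanisms
with evidence can be built from equilibria of one-agent disclosure games. This
already determines the weights agent by agent, and we do not claim the formula
for the weights as new. Our proof needs neither the translation nor the general
theorem.

Two papers are closest in method. \citet{KWW16} prove the search theorem of
\citet{Weitzman79} by replacing each value with a truncated value that absorbs
the inspection cost, bounding every policy in terms of the truncated values, and
checking that one policy meets the bound. We borrow this plan. \citet{HL26}
study the assignment of items of different qualities under costly verification.
They characterize optimal mechanisms through mean-preserving scores that solve a
minimization problem, and they identify the truncated net value as an optimal
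score when there is one object. They also observe that such scores leave the
value of a report-independent guarantee unchanged, which is the cancellation
behind our identity~\eqref{eq:identity}. Their model has private goods and
agents who all prefer higher quality, so it does not include EK's problem, where
the decision is public and an agent's preferred outcome is private information.
Our contribution is the direct argument for that problem. We balance the two
sides of the vote separately, and we obtain both incentive compatibility and
tightness of the bound by comparing each report with a baseline vote.

\section{Model and Preliminaries}\label{sec:model}

The model is that of EK. A principal chooses between a new policy and the status
quo. Each agent $i=1,\dots,I$ privately knows his type $t_i$, which lies in a
Borel set $T_i\subset\mathbb{R}$. Types are independent and $\E|t_i|<\infty$; we
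do not need densities. The policy gives the principal $\sum_i t_i$ and gives
agent $i$ the utility $u_i(t_i)\neq0$. The status quo gives everyone zero. There
are no transfers. By paying $c_i\ge0$ the principal can verify agent $i$, which
reveals $t_i$.

Let $\sigma_i(t_i)\in\{+1,-1\}$ be the sign of $u_i(t_i)$. It divides $T_i$ into
two \emph{sides}: the set $T_i^+$ of types in favor of the policy and the set
$T_i^-$ of types against it. Either side may be empty. As in EK, every type in
$T_i^-$ is smaller than every type in $T_i^+$.

A direct mechanism $(d,a,\ell)$ consists of measurable $\{0,1\}$-valued functions
of the report profile $r$ and of an independent random variable $s$ that only
the principal observes. Agent $i$ is verified if $a_i(r,s)=1$. If no lie is
detected, the decision is $d(r,s)$, where $1$ stands for the policy. If agent
$i$ alone is caught lying and his true type is $t_i'$, the decision is
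$\ell_i(r,t_i',s)$. What happens when several agents are caught plays no role.
Write
\[
D_i(t_i)=\E_{t_{-i},s}[d(t,s)]
\qquad\text{and}\qquad
A_i(t_i)=\E_{t_{-i},s}[a_i(t,s)]
\]
for the interim probabilities of the policy and of verification. We omit the
argument $t_i$ when no confusion can arise.

\begin{definition}\label{def:bic}
A mechanism is \emph{Bayesian incentive compatible} (BIC) if, for every agent
$i$, every true type $t_i'$ and every report $t_i\neq t_i'$,
\[
\sigma_i(t_i')\,D_i(t_i')\ \ge\ \sigma_i(t_i')\,
\E_{t_{-i},s}\Big[d(t,s)+a_i(t,s)\big(\ell_i(t,t_i',s)-d(t,s)\big)\Big].
\]
\end{definition}

The principal's problem is
\begin{equation}\label{P}
\max\ V(d,a):=\sum_i\E\big[t_iD_i-c_iA_i\big]
\quad\text{subject to $(d,a,\ell)$ being BIC.}\tag{P}
\end{equation}

We use one consequence of incentive compatibility. A report can give an agent an
advantage over the other types on his side only to the extent that it is
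verified, since otherwise they would copy it.

\begin{lemma}\label{lem:ic}
In a BIC mechanism, for each $i$ there is a function $\varphi_i:T_i\to[0,1]$,
constant on each side, such that $0\le\sigma_i(D_i-\varphi_i)\le A_i$.
\end{lemma}

\begin{proof}
Fix a nonempty side and let $\sigma$ be its sign. Because $|\ell_i-d|\le1$,
Definition~\ref{def:bic} gives
\begin{equation}\label{eq:mimic}
\sigma D_i(t_i')\ \ge\ \sigma D_i(t_i)-A_i(t_i)
\qquad\text{for all $t_i,t_i'$ on this side.}
\end{equation}
Define $\varphi_i$ on this side by $\sigma\varphi_i=\inf_{t_i'}\sigma D_i(t_i')$,
where $t_i'$ ranges over the side. The first inequality holds by definition, and
the second follows by taking the infimum in \eqref{eq:mimic}.
\end{proof}

\section{Voting-with-evidence}

\subsection{Optimal mechanism}\label{sec:opt}

For each agent take \emph{baseline weights} $\omega_i^-\le\omega_i^+$, and let
$\omega_i(t_i)$ be the baseline weight of the side that contains
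$t_i$.\footnote{\label{fn:inf}Baseline weights are real numbers, with one
exception. If $c_i=0$ and one side is empty, we allow the other side to have no
baseline: $\omega_i^+=-\infty$ if $T_i^-$ is empty, and $\omega_i^-=+\infty$ if
$T_i^+$ is empty. Then $w_i(t_i)=t_i$, and all arguments below apply as written.
The theorem requires this reading. With two agents who are always in favor,
standard normal types and zero costs, the first best is attainable, but not with
finite baselines.} The \emph{weight} of a report is
\[
w_i(t_i)=
\begin{cases}
\max\{\omega_i^+,\ t_i-c_i\}&\text{if }t_i\in T_i^+,\\
\min\{\omega_i^-,\ t_i+c_i\}&\text{if }t_i\in T_i^-.
\end{cases}
\]
Directly from this definition,
\begin{equation}\label{eq:gap}
\sigma_i(t_i-w_i)\le c_i,\qquad\text{with equality whenever }w_i\neq\omega_i.
\end{equation}
Let $W(t)=\sum_i w_i(t_i)$, and define
\[
d^*(t)=\1\{W(t)>0\},\qquad
b_i(t)=\1\Big\{\omega_i(t_i)+\sum_{j\neq i}w_j(t_j)>0\Big\}.
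\]
Thus $b_i$ is the decision that would result if agent $i$ cast only his baseline
vote. It depends on $t_i$ only through his side. Agent $i$ is \emph{decisive} if
$d^*\neq b_i$. Since $\sigma_iw_i\ge\sigma_i\omega_i$, a decisive agent moves the
decision toward his reported side, so the indicator of being decisive is
\begin{equation}\label{eq:audit}
a_i^*=\sigma_i(d^*-b_i).
\end{equation}
The \emph{voting-with-evidence mechanism} uses the decision rule $d^*$ and the
verification rules $a_i^*$, and an agent caught lying gets the decision that his
true type dislikes. This is EK's mechanism, with ties resolved in favor of the
status quo.

\begin{lemma}\label{lem:epic}
In a voting-with-evidence mechanism, truth-telling is a best response to every
profile of truthful reports by the others. In particular, the mechanism is BIC.
\end{lemma}

\begin{proof}
Fix $t$ with $t_i\in T_i^+$; the other side is symmetric. The truth yields the
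decision $d^*(t)\ge b_i(t)$. A lie $t_i'$ that is verified yields $0$. A lie that
is not verified yields $d^*(t_i',t_{-i})=b_i(t_i',t_{-i})$, which is at most
$b_i(t)$ because $\omega_i(t_i')\le\omega_i^+$.
\end{proof}

Call the weights \emph{balanced} if, for every agent $i$,
\begin{equation}\label{eq:balance}
\E\big[(w_i-t_i)\1_{T_i^+}\big]=\E\big[(w_i-t_i)\1_{T_i^-}\big]=0.
\end{equation}

\begin{lemma}\label{lem:exist}
There are balanced weights with $\omega_i^-\le\omega_i^+$ for every $i$.
\end{lemma}

\begin{proof}
The function $h(\omega)=\E\big[(\max\{\omega,t_i-c_i\}-t_i)\1_{T_i^+}\big]$ is
continuous, and $h(\omega)\ge\E[(\omega-t_i)\1_{T_i^+}]\ge0$ for large $\omega$.
Suppose some real $\theta$ lies weakly above $T_i^-$ and weakly below $T_i^+$.
Then $h(\theta)\le0$, so $h$ has a zero $\omega_i^+\ge\theta$. The symmetric
argument gives a balanced $\omega_i^-\le\theta$.

If there is no such $\theta$, one side is empty, say $T_i^-$. Then
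$h(\omega)\to-c_i$ as $\omega\to-\infty$, so $h$ has a zero $\omega_i^+$ if
$c_i>0$. If $c_i=0$, take $\omega_i^+=-\infty$ as in footnote~\ref{fn:inf}. Set
the unused weight $\omega_i^-$ equal to $\omega_i^+$.
\end{proof}

Together with Lemma~\ref{lem:exist}, the next result gives Theorem~1 of EK.

\begin{theorem}\label{thm:main}
Every voting-with-evidence mechanism with balanced weights solves \eqref{P}. The
principal's optimal payoff is $\E[\max\{0,W\}]$.
\end{theorem}

The proof writes the payoff of a mechanism as the expected total weight of the
adopted policies, less one loss term for each agent. Incentive compatibility
makes the losses nonnegative, and voting-with-evidence makes them zero.

\begin{proof}
Take any mechanism and any functions $\varphi_i$ that are constant on each side.
Balance gives $\E[(t_i-w_i)\varphi_i]=0$, and $\sum_i\E[w_iD_i]=\E[dW]$. Hence
\begin{equation}\label{eq:identity}
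V(d,a)=\E[dW]-\sum_i\E[L_i],
\qquad\text{where }L_i=c_iA_i-(t_i-w_i)(D_i-\varphi_i).
\end{equation}

\emph{Upper bound.} For a BIC mechanism, take $\varphi_i$ from
Lemma~\ref{lem:ic}. That lemma and \eqref{eq:gap} give
\[
(t_i-w_i)(D_i-\varphi_i)
=\sigma_i(t_i-w_i)\cdot\sigma_i(D_i-\varphi_i)
\le c_i\,\sigma_i(D_i-\varphi_i)
\le c_iA_i.
\]
So $L_i\ge0$, and
\begin{equation}\label{eq:bound}
V(d,a)\le\E[dW]\le\E[\max\{0,W\}].
\end{equation}

\emph{Attainment.} The mechanism $(d^*,a^*)$ is BIC by Lemma~\ref{lem:epic}. For
it, take $\varphi_i=\E_{t_{-i}}[b_i]$, which is constant on each side. By
\eqref{eq:audit}, $A_i=\sigma_i(D_i-\varphi_i)$, and therefore
\[
L_i=\big[c_i-\sigma_i(t_i-w_i)\big]\,A_i.
\]
If $w_i\neq\omega_i$, the first factor is zero by \eqref{eq:gap}. If
$w_i=\omega_i$, the agent is never decisive and the second factor is zero. Thus
$V(d^*,a^*)=\E[d^*W]=\E[\max\{0,W\}]$.
\end{proof}

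\begin{remark}
Any optimal mechanism satisfies \eqref{eq:bound} with equality throughout. Its
decision therefore agrees with $d^*$ almost surely on the event $W\neq0$.
\end{remark}

\subsection{Optimal weights and comparative statics}\label{sec:weights}

EK obtain condition \eqref{eq:balance} by a separate argument, for two agents
who favor the policy exactly when their types are nonnegative (their
Proposition~1). Theorem~\ref{thm:main} gives it for any number of agents and any
division into sides that the model allows. The condition for agent $i$ does not
involve the other agents, so EK's comparative statics in the verification cost
extend as well.

\begin{proposition}\label{prop:cs}
Suppose $c_i>0$ and both sides of agent $i$ have positive probability. Then his
balanced weights are unique. As $c_i$ rises, $\omega_i^+$ weakly rises and
$\omega_i^-$ weakly falls.
\end{proposition}

\begin{example}
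Let $t_i$ be uniform on $[-1,1]$, with $T_i^+=[0,1]$. For $c_i\le\frac12$,
balance reads $\frac12(\omega_i^++c_i)^2=c_i$, so
$\omega_i^+=-\omega_i^-=\sqrt{2c_i}-c_i$. For $c_i\ge\frac12$ we get
$\omega_i^+=-\omega_i^-=\frac12$, and the agent is never verified. These weights
are optimal whoever the other agents are.
\end{example}

\appendix
\section{Appendix}

\subsection{Indirect mechanisms}

We show that the bound \eqref{eq:bound} holds in every Bayesian Nash equilibrium
of every mechanism, including those with several rounds of messages and
verifications.

Let $m_i$ denote a complete plan of play for agent $i$. All his types have the
same plans available. Let $s$ collect the principal's randomization. Write
$d(m,t,s)$ for the final decision, and let $a_i(m,t,s)$ indicate whether $i$ is
verified at some stage. Once the plans are fixed, $t_i$ enters the play only as
the result of verifying $i$. A play in which he is never verified is thus
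unchanged if his type is replaced by $t_i'$, and so
\begin{equation}\label{eq:couple}
\big|d(m,(t_i',t_{-i}),s)-d(m,t,s)\big|\le a_i(m,t,s).
\end{equation}

Fix an equilibrium, possibly mixed, and let $D_i(t_i)$ and $A_i(t_i)$ be the
equilibrium probabilities of the policy and of verifying $i$, given $t_i$.
Suppose type $t_i'$ deviates by drawing his plan as type $t_i$ does. By
independence, $(m,t_{-i},s)$ then has the same distribution as it has in
equilibrium given $t_i$. By \eqref{eq:couple}, the deviation yields the policy
with a probability within $A_i(t_i)$ of $D_i(t_i)$. The deviation is not
profitable, so \eqref{eq:mimic} holds, and with it the conclusion of
Lemma~\ref{lem:ic}.

The principal's payoff is at most $\sum_i\E[t_iD_i-c_iA_i]$, since verifying an
agent more than once only adds costs. Identity \eqref{eq:identity} and the upper
bound in the proof of Theorem~\ref{thm:main} now apply unchanged.

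\subsection{Proof of Proposition \ref{prop:cs}}

The function $h$ in the proof of Lemma~\ref{lem:exist} is convex and
nondecreasing, and it tends to $-c_i\Pr(T_i^+)<0$ as $\omega\to-\infty$. By
convexity it is strictly negative to the left of any zero, so its zero
$\omega_i^+$ is unique. Raising $c_i$ weakly lowers $h$ at every point. The
function therefore stays negative to the left of the old zero, and the new zero
is weakly larger. The argument for $\omega_i^-$ is symmetric. \qed

\end{document}
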